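\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand*{\N}{\mathbf N}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\R}{\mathbf R}
\newcommand*{\ba}{\mathbf a}
\newcommand*{\bb}{\mathbf b}
\newcommand*{\ff}{\mathbf f}
\newcommand*{\bg}{\mathbf g}
\newcommand*{\bi}{\mathbf i}
\newcommand*{\bu}{\mathbf u}
\DeclareMathOperator{\Ehr}{Ehr}

\begin{document}

\title[Root polytopes, hyperforests, and the interior polynomial]{Root polytopes, hyperforests, and a short proof of the K\'alm\'an--Postnikov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


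\begin{abstract}
K\'alm\'an and Postnikov showed that the interior polynomial of a connected hypergraph is the reversed $h$-vector of every triangulation of the associated root polytope. We give a short, self-contained proof. Counting lattice points one cross-section at a time expresses the Ehrhart series of the polytope as a sum over hyperforests. Internal activity partitions the hyperforests into boxes, and the sum over each box telescopes to one term of the interior polynomial.
\end{abstract}

\maketitle

\section{Introduction}

K\'alm\'an \cite{hypertutte} extended the specialization $T(x,1)$ of the Tutte polynomial to hypergraphs by counting hypertrees according to their internal activity. He conjectured that the resulting interior polynomial does not change when vertices and hyperedges trade places. K\'alm\'an and Postnikov \cite{KP} proved this by computing the polynomial from the root polytope $Q_G$ of the underlying bipartite graph $G$. Our purpose is to give a simpler proof of their theorem, which reads as follows. (Definitions are in Sections \ref{sec:interior} and \ref{sec:root}.)

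\begin{thm}[{\cite[Theorem 1.1]{KP}}]\label{thm:main}
Let $G$ be a connected bipartite graph with non-empty color classes $E$ and $V$. Let $I$ be the interior polynomial of either of the hypergraphs $(V,E)$ and $(E,V)$, computed from any order of its hyperedges, and let $h$ be the $h$-vector of any triangulation of $Q_G$. Then
\begin{equation}\label{eq:main}
I(x)=x^{|E|+|V|-1}h(x^{-1}).
\end{equation}
Both sides equal $(1-x)^{|E|+|V|-1}\Ehr_G(x)$, where $\Ehr_G$ is the Ehrhart series of $Q_G$.
\end{thm}

The last sentence is Kato's formulation \cite{kato} of the identity that \cite{KP} gives for the Ehrhart polynomial.

The proof in \cite{KP} uses a shelling to reduce the theorem to an enumeration of the interior faces of a triangulation. These faces are then matched with pairs formed by a hypertree and a set of its inactive hyperedges. That bijection takes up most of two sections and depends on submodularity, a compatibility criterion for spanning trees, and several iterative constructions.

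We never have to relate activity to the faces of a triangulation. Instead we pass through hyperforests, the non-negative integer vectors that lie below a hypertree, and use two facts about them. They are partitioned into boxes, one for each hypertree, whose shapes record the activities (Proposition \ref{pro:boxes}). They also index the terms in a formula for the number of lattice points with prescribed $E$-coordinates in the cone over $Q_G$ (Proposition \ref{pro:slice}). The theorem follows by summing a geometric series. Both propositions are proved here from the definitions. Apart from elementary linear algebra and properties of trees, we assume only that every polytope can be triangulated without new vertices \cite[Theorem 3.1]{BR}.

Neither proposition is new as a statement. The first is a polymatroid form of Crapo's interval decomposition \cite{crapo}; see \cite[Subsection 2.2]{KP} and, more generally, \cite{BKP}. In \cite{KP} it serves to show that $I$ is independent of the order, and the authors remark that they had not found a way to base a short proof of Theorem \ref{thm:main} on it. The second is Postnikov's formula for lattice points in a Minkowski sum of simplices \cite[Theorem 11.3]{alex}. We derive it from a single lemma about a spanning tree, using his device of an extra hyperedge and the edge weights of \cite[Lemma 3.14]{KP}. Our contribution is the observation that the two facts together give the whole theorem, along with the brief proofs below.

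The closest earlier work that we know of is by Dai, Hou, Liu, Thawinrak, and Wang \cite[Theorem 1.2]{cross}. They give a separate proof of the Ehrhart series formula when each color class has a vertex adjacent to the entire other class. Their paper, too, views lattice points as pairs of marginals and builds on Postnikov's count. In their case, for a suitable order, a hyperedge other than the first is inactive exactly when the hypertree is positive on it. Our final summation has a counterpart for polymatroids in the equality of the `box' and `cave' polynomials; see Shapiro \cite{shapiro} and its algebraic predecessor \cite{CCMM}. K\'alm\'an and T\'othm\'er\'esz \cite{KT1,KT2} express the numerator of $\Ehr_G$ through other kinds of activity, and appeal to \cite{KP} to identify it with $I$.

Section \ref{sec:interior} treats hyperforests and their partition, and Section \ref{sec:root} counts lattice points. In Section \ref{sec:main} we combine the two and record some consequences, among them the enumeration of interior faces mentioned above.

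\section{The interior polynomial}\label{sec:interior}

Throughout, $G$ is a connected bipartite graph, without multiple edges, whose color classes $E$ (emerald) and $V$ (violet) are non-empty. It induces the hypergraph $(V,E)$, in which the hyperedge $e\in E$ consists of its neighbors in $G$, as well as the transpose hypergraph $(E,V)$. We write $\N=\{0,1,2,\ldots\}$. The indicator vector of a set $S$ is $\bi_S$, and $\bi_e=\bi_{\{e\}}$. The sum of the entries of a vector $\ba$ is $|\ba|$. Inequalities between vectors are meant entrywise.

\subsection{Hypertrees}

\begin{Def}
A cycle-free subgraph of $G$ \emph{induces} the vector $\bg\in\N^E$ if its valence at every $e\in E$ is $\bg(e)+1$. Vectors that arise in this way are the \emph{hyperforests} of $(V,E)$. Those induced by spanning trees are its \emph{hypertrees}.
\end{Def}

Counting the edges of a spanning tree at their emerald ends, we see that every hypertree $\ff$ satisfies
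\begin{equation}\label{eq:sum}
\sum_{e\in E}(\ff(e)+1)=|E|+|V|-1.
\end{equation}
The cycle-free subgraphs of $G$ are the subgraphs of its spanning trees. Hence $\bg\in\N^E$ is a hyperforest if and only if $\bg\le\ff$ for some hypertree $\ff$.

\begin{Def}[\cite{hypertutte}]
Fix a linear order on $E$. A hyperedge $e$ is (internally) \emph{inactive} for the hypertree $\ff$ if $\ff+\bi_c-\bi_e$ is a hypertree for some $c<e$. Otherwise it is \emph{active}. With $\bar\iota(\ff)$ denoting the number of inactive hyperedges, the \emph{interior polynomial} is $I(x)=\sum_{\ff}x^{\bar\iota(\ff)}$, summed over all hypertrees.
\end{Def}

Note that $\ff(e)\ge1$ whenever $e$ is inactive. We will need the usual exchange property of polymatroid bases, which in our case can be checked directly.

\begin{lemma}\label{lem:exchange}
If the hypertrees $\ff,\ff'$ and the hyperedge $c$ satisfy $\ff(c)<\ff'(c)$, then there is a hyperedge $e$ with $\ff(e)>\ff'(e)$ such that $\ff+\bi_c-\bi_e$ is a hypertree.
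\end{lemma}

\begin{proof}
Fix a spanning tree $\Gamma'$ that induces $\ff'$. Consider the pairs $(\Gamma,e)$ in which $\Gamma$ is a spanning tree inducing $\ff+\bi_c-\bi_e$. We allow $e=c$, so such pairs exist. Choose one where $\Gamma$ shares as many edges with $\Gamma'$ as possible.

Suppose that $\ff(e)\le\ff'(e)$. Then, whether or not $e=c$, the valence of $e$ is smaller in $\Gamma$ than in $\Gamma'$. Add to $\Gamma$ an edge of $\Gamma'\setminus\Gamma$ at $e$, and from the resulting cycle delete an edge that is not in $\Gamma'$. If $e^*$ is the emerald end of the deleted edge, then the new tree induces $\ff+\bi_c-\bi_{e^*}$. It shares more edges with $\Gamma'$ than $\Gamma$ does, a contradiction.
\end{proof}

\subsection{Boxes}

To each hypertree $\ff$ we associate the box
\[R_{\ff}=\{\,\bg\in\N^E\mid \bg\le\ff,\text{ and }\bg(e)=\ff(e)\text{ whenever $e$ is inactive for }\ff\,\}.\]

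\begin{prop}\label{pro:boxes}
The boxes $R_{\ff}$ partition the set of hyperforests.
\end{prop}

\begin{proof}
Every element of a box is a hyperforest. Given a hyperforest $\bg$ and a hypertree $\ff\ge\bg$, it suffices to show that $\bg\in R_{\ff}$ if and only if $\ff$ is the lexicographically largest hypertree above $\bg$.

If $\bg\notin R_{\ff}$, then $\bg(e)<\ff(e)$ for some inactive $e$. A hypertree $\ff+\bi_c-\bi_e$ with $c<e$ is then still above $\bg$, and it is lexicographically larger than $\ff$.

Conversely, let $\ff'\ge\bg$ be a lexicographically larger hypertree, so that $\ff(c)<\ff'(c)$ at the first hyperedge $c$ where the two differ. Take $e$ as in Lemma \ref{lem:exchange}. Since $\ff(e)>\ff'(e)$, we have $c<e$, and so $e$ is inactive for $\ff$. As $\bg(e)\le\ff'(e)<\ff(e)$, it follows that $\bg\notin R_{\ff}$.
\end{proof}

\section{The root polytope}\label{sec:root}

\subsection{Triangulations}

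The \emph{root polytope} $Q_G\subset\R^E\oplus\R^V$ is the convex hull of the points $\bi_e+\bi_v$, taken over the edges $ev$ of $G$. For real weights $w$ on the edges, put
\[\partial w=\sum_{ev}w(ev)(\bi_e+\bi_v).\]
This vector records the total weight at each vertex of $G$. The cone over $Q_G$ is $C_G=\{\,\partial w\mid w\ge0\,\}$, and its point $(\ba,\bb)$ lies in $s\cdot Q_G$ exactly when $|\ba|=s$. Thus the \emph{Ehrhart series} of $Q_G$ is
\begin{equation}\label{eq:ehr}
\Ehr_G(x)=\sum_{s\ge0}\bigl|(s\cdot Q_G)\cap(\Z^E\oplus\Z^V)\bigr|\,x^s=\sum_{\ba\in\N^E}L(\ba)\,x^{|\ba|},
\end{equation}
where $L(\ba)$ is the number of $\bb\in\Z^V$ with $(\ba,\bb)\in C_G$.

Call a vector $(\ba,\bb)$ \emph{balanced} if $|\ba|=|\bb|$; every $\partial w$ is balanced. We identify a spanning tree $\Gamma$ with its edge set, so that $\R^\Gamma$ is the space of weights supported on it. The rest of this subsection is standard, cf.\ \cite[Lemma 12.5]{alex} and \cite[Theorem 3.10]{KP}.

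\begin{lemma}\label{lem:unimod}
Let $\Gamma$ be a spanning tree of $G$. Every balanced vector is $\partial w$ for a unique $w\in\R^\Gamma$. If the vector is integer, then so is $w$.
\end{lemma}

\begin{proof}
The weight of the edge at a leaf has to be the coordinate of that leaf. Subtract this value from the coordinate of its neighbor, remove the leaf, and repeat. The vector stays balanced, so the coordinate left at the last vertex is $0$. All weights were obtained by subtractions alone.
\end{proof}

On the other hand, alternating weights $\pm1$ along a cycle give $\partial w=0$. Therefore $Q_G$ has dimension $d=|E|+|V|-2$, and the $d$-simplices spanned by its vertices are the polytopes $Q_\Gamma$ of the spanning trees $\Gamma$. A \emph{triangulation} $\mathscr T$ is a collection of such simplices that cover $Q_G$ and meet pairwise in common faces. We regard $\mathscr T$ as a set of spanning trees. Its \emph{$h$-vector}, in the convention of \cite{KP}, is
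\[h(x)=\sum_\sigma(x-1)^{d+1-|\sigma|}.\]
Here $\sigma$ runs over the faces of $\mathscr T$, including the empty one, and $|\sigma|$ is the number of vertices of $\sigma$.

Each point of $C_G$ is a positive combination of the vertices of exactly one face $\sigma$. By Lemma \ref{lem:unimod} the coefficients are unique, and they are integers precisely for the lattice points. Hence
\begin{equation}\label{eq:h}
\Ehr_G(x)=\sum_\sigma\left(\frac x{1-x}\right)^{|\sigma|}=\frac{x^{d+1}h(x^{-1})}{(1-x)^{d+1}}.
\end{equation}

\subsection{Shifted points}

A lattice point may belong to several of the cones $C_\Gamma$, $\Gamma\in\mathscr T$. We avoid such overlaps by moving the lattice. Put $\bu=\bi_V/|V|$. A \emph{shifted point} is a balanced vector $(\ba,\bb+\bu)$ with $\ba\in\Z^E$, $\ba\ge\bi_E$, and $\bb\in\Z^V$. For a spanning tree $\Gamma$, let $\ff_\Gamma\in\N^E$ and $\bar\ff_\Gamma\in\N^V$ be the hypertrees that it induces in $(V,E)$ and $(E,V)$, that is, its valences minus one on the two color classes.

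\begin{lemma}\label{lem:shift}
For any spanning tree $\Gamma$, the shifted points in $C_\Gamma$ are exactly the vectors
\begin{equation}\label{eq:shift}
(\bi_E,\bar\ff_\Gamma+\bu)+\partial m,\qquad m\in\N^\Gamma.
\end{equation}
These are pairwise distinct and lie in the relative interior of $C_\Gamma$.
\end{lemma}

\begin{proof}
For an edge $ev$ of $\Gamma$, let $\omega(ev)$ be the proportion of $V$ that lies in the component of $\Gamma\setminus\{ev\}$ containing $v$. These weights are positive. At an emerald vertex they add up to $1$, because the sets being counted partition $V$. At a violet vertex of valence $k$, the vertex itself is counted $k$ times and every other element of $V$ is counted $k-1$ times, so the weights add up to $k-1+1/|V|$. Thus $\partial\omega=(\bi_E,\bar\ff_\Gamma+\bu)$.

The vector \eqref{eq:shift} is therefore $\partial(\omega+m)$. It is a shifted point, and it is interior to $C_\Gamma$ since $\omega+m$ is positive on all of $\Gamma$. It determines $m$ by Lemma \ref{lem:unimod}.

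Conversely, by the same lemma, a shifted point $(\ba,\bb+\bu)$ of $C_\Gamma$ equals $\partial(\omega+m)$ for some $m\in\Z^\Gamma$ with $\omega+m\ge0$. Consider an edge $ev$ of $\Gamma$. If $e$ is a leaf, then $m(ev)=\ba(e)-1\ge0$. Otherwise $\omega(ev)<1$, and again $m(ev)\ge0$.
\end{proof}

In particular, given a triangulation $\mathscr T$, each shifted point of $C_G$ lies in $C_\Gamma$ for exactly one $\Gamma\in\mathscr T$. The case $\ba=\bi_E$ recovers a result of Postnikov \cite[Section 12]{alex}.

\begin{cor}\label{cor:once}
Every hypertree of $(V,E)$, and every hypertree of $(E,V)$, is induced by exactly one tree of any triangulation $\mathscr T$ of $Q_G$.
\end{cor}

\begin{proof}
By symmetry it is enough to consider a hypertree $\bb$ of $(E,V)$. According to Lemma \ref{lem:shift}, a spanning tree $\Gamma$ satisfies $(\bi_E,\bb+\bu)\in C_\Gamma$ if and only if $\bar\ff_\Gamma=\bb$. Some spanning tree does, so this is a shifted point of $C_G$. Hence exactly one tree of $\mathscr T$ does.
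\end{proof}

\subsection{Cross-sections}

Next we compute the numbers $L(\ba)$ of \eqref{eq:ehr}, by turning the lattice points in question into shifted points for another graph. As usual, $\binom{k-1}{k}$ is $1$ for $k=0$ and $0$ for $k\ge1$.

\begin{prop}\label{pro:slice}
For all $\ba\in\N^E$ we have
\begin{equation}\label{eq:slice}
L(\ba)=\sum_{\bg}\prod_{e\in E}\binom{\ba(e)+\bg(e)-1}{\bg(e)},
\end{equation}
where $\bg$ runs over the hyperforests of $(V,E)$.
\end{prop}

\begin{proof}
Let $A=\{\,e\in E\mid\ba(e)>0\,\}$. Form the connected bipartite graph $G^+$ from $G$ by deleting $E\setminus A$ and adding a new emerald vertex $r$ adjacent to all of $V$. Let $\ba^+$ agree with $\ba$ on $A$ and take the value $1$ at $r$. Fix a triangulation $\mathscr T^+$ of $Q_{G^+}$. We claim that for $\bb\in\Z^V$,
\begin{equation}\label{eq:lift}
(\ba,\bb)\in C_G\iff(\ba^+,\bb+\bu)\in C_{G^+}.
\end{equation}

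If $(\ba,\bb)=\partial w$ with $w\ge0$, then $w$ vanishes on the deleted edges, and we only need to put the weight $1/|V|$ on each edge at $r$. Conversely, suppose that $(\ba^+,\bb+\bu)\in C_\Gamma$ with $\Gamma\in\mathscr T^+$. Lemma \ref{lem:shift}, applied to $G^+$, gives
\[(\ba^+,\bb)=(\bi_{A\cup\{r\}},\bar\ff_\Gamma)+\partial m,\qquad m\in\N^\Gamma.\]
Since $\ba^+(r)=1$, the weights $m$ vanish on the edges at $r$. Root $\Gamma$ at $r$ and increase $m$ by $1$ on the edge from each $e\in A$ to its parent. As each $v\in V$ has $\bar\ff_\Gamma(v)$ children, the result is a system of non-negative weights $w$ on edges of $G$ with $\partial w=(\ba,\bb)$. This proves \eqref{eq:lift}.

By \eqref{eq:lift} and Lemma \ref{lem:shift}, $L(\ba)$ is the number of pairs $(\Gamma,m)$ where $\Gamma\in\mathscr T^+$, and $m\in\N^\Gamma$ vanishes at $r$ and distributes $\ba(e)-1$ units among the $\ff_\Gamma(e)+1$ edges at each $e\in A$. Using Corollary \ref{cor:once} we obtain
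\begin{equation}\label{eq:plus}
L(\ba)=\sum_{\ff}\prod_{e\in A}\binom{\ba(e)+\ff(e)-1}{\ff(e)},
\end{equation}
summed over the hypertrees $\ff$ of $(V,A\cup\{r\})$.

By \eqref{eq:sum}, such a hypertree is determined by its restriction to $A$. These restrictions, extended by zero, are exactly the hyperforests of $(V,E)$ that vanish outside $A$. Indeed, from a spanning tree of $G^+$ we get a cycle-free subgraph of $G$ by erasing $r$ and attaching each element of $E\setminus A$ as a leaf. In the other direction, erase $E\setminus A$ from a subgraph that induces the hyperforest. This leaves a forest on $A\cup V$ with a violet vertex in every component, and joining $r$ to one violet vertex of each component yields a spanning tree of $G^+$. Neither operation changes the valences on $A$.

Finally, the factor of \eqref{eq:slice} at $e\notin A$ is $1$ if $\bg(e)=0$ and $0$ otherwise. So the sums \eqref{eq:slice} and \eqref{eq:plus} agree.
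\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polytope $Q_G$ does not distinguish between the color classes, so we may assume that $I$ belongs to $(V,E)$. For $k\in\N$ put $\varphi_k=\sum_{n\ge0}\binom{n+k-1}{k}x^n$. Then
\[\varphi_0=\frac1{1-x}\qquad\text{and}\qquad\varphi_k=\frac{x}{(1-x)^{k+1}}=\frac1{(1-x)^{k+1}}-\frac1{(1-x)^k}\quad\text{for }k\ge1.\]
Substituting Proposition \ref{pro:slice} into \eqref{eq:ehr}, and grouping the hyperforests as in Proposition \ref{pro:boxes}, we find that
\[\Ehr_G(x)=\sum_{\ff}\ \sum_{\bg\in R_{\ff}}\ \prod_{e\in E}\varphi_{\bg(e)},\]
where $\ff$ runs over the hypertrees. The sum over the box $R_{\ff}$ is a product with one factor for each $e\in E$. If $e$ is active, that factor is
\[\varphi_0+\varphi_1+\cdots+\varphi_{\ff(e)}=\frac1{(1-x)^{\ff(e)+1}}.\]
If $e$ is inactive, then $\ff(e)\ge1$ and the factor is $\varphi_{\ff(e)}=x/(1-x)^{\ff(e)+1}$. Hence by \eqref{eq:sum},
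\[\Ehr_G(x)=\sum_{\ff}\frac{x^{\bar\iota(\ff)}}{(1-x)^{|E|+|V|-1}}=\frac{I(x)}{(1-x)^{|E|+|V|-1}}.\]
Comparison with \eqref{eq:h}, which holds for every triangulation, gives \eqref{eq:main}.
\end{proof}

\begin{ex}
Let $G=K_{2,3}$ with $|E|=2$. The hypertrees $(2,0)$, $(1,1)$, and $(0,2)$ have the boxes
\[\{(0,0),(1,0),(2,0)\},\qquad\{(0,1),(1,1)\},\qquad\{(0,2)\}.\]
They contribute $1$, $x$, and $x$, each divided by $(1-x)^4$. The total is $1+6x+18x^2+\cdots$, in agreement with the number $(s+1)\binom{s+2}2$ of lattice points in the $s$-fold dilation of the triangular prism $Q_G$.
\end{ex}

The order and the triangulation were arbitrary in the proof, and we did not assume that $I$ or $h$ is independent of them. So we have also re-proved the following results of \cite{hypertutte} and \cite{KP}.

\begin{cor}
The interior polynomial of a connected hypergraph does not depend on the order of the hyperedges, and it equals the interior polynomial of the transpose. The $h$-vector of a triangulation of $Q_G$ depends only on $G$.
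\end{cor}

The enumeration on which the original proof rests now follows from the theorem, although without the explicit bijection of \cite{KP}. A face of a triangulation is called \emph{interior} if it is not contained in the relative boundary of $Q_G$.

\begin{cor}[{\cite[Theorem 5.1]{KP}}]
Every triangulation of $Q_G$ has exactly $\sum_{\ff}\binom{\bar\iota(\ff)}k$ interior faces of codimension $k$, where $\ff$ runs over the hypertrees of $(V,E)$.
\end{cor}

\begin{proof}
Ehrhart--Macdonald reciprocity \cite[Chapter 4]{BR} says that the numbers of lattice points in the relative interiors of the polytopes $s\cdot Q_G$, $s\ge1$, have the generating function $(-1)^{d+1}\Ehr_G(x^{-1})$. With $y=(1-x)/x$, this is $y^{-d-1}I(1+y)$ by Theorem \ref{thm:main}. Counting as in \eqref{eq:h}, it is also the sum of $y^{-|\sigma|}$ over the interior faces $\sigma$. Multiply by $y^{d+1}$ and compare the coefficients of $y^k$.
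\end{proof}

\end{document}
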